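# A short proof that the degenerate Liouville modules are irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baverez and Wu proved that the Poisson operator of Liouville conformal field theory has no poles on holomorphic polynomials, and that the Virasoro modules of the theory are irreducible on the Kac table. We give a short proof of both results. The Liouville semigroup commutes with rotations, and on functions of spin $N$ it decays by an extra factor $e^{-Nt}$. This makes the limit defining the Poisson operator converge geometrically near the whole Kac table, at every level and for every $\gamma\in(0,2)$.

## 1. Introduction

**Previous results.** Guillarmou, Kupiainen, Rhodes and Vargas [7] obtained generalised eigenstates of the Liouville Hamiltonian $\mathbf H$ as limits
$$
\mathcal P_\alpha\chi=\lim_{t\to\infty}e^{t(2\Delta_\alpha+N)}e^{-t\mathbf H}\big(e^{(\alpha-Q)c}\chi\big),\tag{1}
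$$
where $\chi$ is a polynomial of level $N$. Their region of convergence recedes to $\alpha=-\infty$ as $N$ grows. With Baverez [1], they constructed the Virasoro action, continued the descendant states to all $\alpha\in\mathbb C$, and identified the resulting modules for generic $\alpha$. At degenerate weights, BPZ equations for correlation functions were obtained at level two in [9], and for weights $(r,1)$ and $(1,s)$ in [12].

Baverez and Wu [2, Theorems 1.1 and 1.2] proved that $\mathcal P_\alpha\chi$ has no poles and that all the degenerate modules are irreducible. Theirs is the only proof I know of, and it is the one invoked in recent work such as [11]. It writes the descendants as multiple singular integrals of Gaussian multiplicative chaos and proves fusion estimates for them. It continues these integrals by two recursions over a partial order on partitions. It then excludes poles for $\gamma^2\notin\mathbb Q$, and reaches the remaining $\gamma$ by a continuity theorem.

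**What is new.** We show that (1) itself converges, at every level, on one complex neighbourhood of $(-\infty,Q)$ (Theorem 2). This neighbourhood contains every possible pole, so the theorem of Baverez and Wu (Theorem 1) follows. The proof consists of one energy inequality and one geometric series. None of the steps listed above is needed, and the only estimate we make on the chaos measure uses its first moment.

**Credit for the tools.** The exponential weights in Lemma 3 are Davies' method [5], and the telescoping in Section 4 is Cook's method [4]. Weighted bounds on $e^{-t\mathbf H}$, without the gain from spin, are already used to study (1) in [7]. The algebraic passage from absence of poles to irreducibility follows [2] and is reproved here. The new ingredient is the restriction to a fixed spin.

## 2. Setting and statements

Fix $\gamma\in(0,2)$ and $\mu>0$. Put
$$
Q=\tfrac\gamma2+\tfrac2\gamma,\qquad c_{\rm L}=1+6Q^2,\qquad p=Q-\alpha,\qquad \Delta_\alpha=\tfrac14(Q^2-p^2).
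$$
The letter $p$ always means $Q-\alpha$. The Kac tables are the discrete sets
$$
K^\pm=\big\{Q\pm\big(r\tfrac\gamma2+s\tfrac2\gamma\big): r,s\in\mathbb Z_{\ge1}\big\},
$$
so that $K^-\subset(-\infty,0]$. We also set $Z=(Q+\frac\gamma2\mathbb Z_{\ge0})\cup(Q+\frac2\gamma\mathbb Z_{\ge0})$.

Let $\mathbb P$ be the law of $\varphi(\theta)=\sum_{n\ne0}\varphi_ne^{in\theta}$. Here $\varphi_{-n}=\bar\varphi_n$ and, for $n\ge1$, $\varphi_n=(x_n+iy_n)/(2\sqrt n)$ with independent standard Gaussians $x_n,y_n$. Define
$$
\mathcal H=L^2(dc\otimes\mathbb P),\qquad \mathcal H_\beta=e^{-\beta c}\mathcal H,\qquad \|f\|_\beta=\|e^{\beta c}f\|.
$$
Let $\mathcal H_{\rm loc}$ be the space of functions that are square integrable on every set $\{|c|\le L\}$.

The space of holomorphic polynomials is $\mathcal F=\mathbb C[\varphi_1,\varphi_2,\dots]=\bigoplus_N\mathcal F_N$, graded by giving $\varphi_n$ level $n$. The number operator
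$$
\mathbf N=\sum_{n\ge1}n(\partial_{x_n}^*\partial_{x_n}+\partial_{y_n}^*\partial_{y_n})
$$
acts on $\mathcal F_N$ as multiplication by $N$. For a partition $\nu=(\nu_1\ge\dots\ge\nu_\ell)$, write $L_{-\nu}=L_{-\nu_\ell}\cdots L_{-\nu_1}$.

### Quoted facts

The following four published facts define the objects in the theorem. They are also the starting point of [2].

**(F1) The semigroup** [7, Sections 4–5, in particular Propositions 5.1 and 5.5]. Let $X$ be the harmonic extension of $\varphi$ to the unit disc plus an independent Dirichlet free field. Write $X(e^{-t+i\theta})=B_t+\varphi^t(\theta)$, where $B_t$ is the circle average. Then $B$ is a standard Brownian motion. It is independent of $(\varphi^t)$, which is a stationary Markov process with semigroup $e^{-t\mathbf N}$ and $\varphi^0=\varphi$.

Let $M_\gamma$ be the chaos measure of $X$, and let $I_t=\int_{e^{-t}<|z|<1}|z|^{-\gamma Q}M_\gamma(dz)$. This variable is nonnegative, increases with $t$, and has finite mean. The semigroup $T_t=e^{-t\mathbf H}$ on $\mathcal H$ is
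$$
T_tf(c,\varphi)=e^{-Q^2t/2}\,\mathbb E_\varphi\big[f(c+B_t,\varphi^t)\,e^{-\mu e^{\gamma c}I_t}\big],\tag{2}
$$
where $\mathbb E_\varphi$ is conditional expectation given $\varphi$.

The operator $\mathbf H$ is the self-adjoint operator associated with the closure $(\mathcal Q,\mathcal D(\mathcal Q))$ of the form
$$
\mathcal Q(u,u)=\tfrac12\|\partial_cu\|^2+\tfrac{Q^2}2\|u\|^2+\|\mathbf N^{1/2}u\|^2+\mu\int_{\mathbb R}\int_0^{2\pi}e^{\gamma c}\,\mathbb E|u(c,\varphi+\gamma h_\theta)|^2\,d\theta\,dc.\tag{3}
$$
Here $h_\theta(\theta')=-\log|e^{i\theta}-e^{i\theta'}|$. The initial domain $\mathcal C$ is spanned by products of a function in $C_c^\infty(\mathbb R)$ and a smooth function of finitely many modes whose derivatives of all orders grow at most polynomially.

**(F2) The free-field modules** [6, Theorem 1], [10], [7, Section 4.4]. On $\mathcal F$, put $A_n=\frac i2\partial_{\varphi_n}$ and $A_{-n}=-in\varphi_n$ for $n\ge1$. The operators $L^\alpha_0=\Delta_\alpha+\mathbf N$ and
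$$
L_n^\alpha=i(\alpha-(n+1)Q)A_n+\sum_{m\ne0,n}A_{n-m}A_m\qquad(n\neq0)
$$
represent the Virasoro algebra with central charge $c_{\rm L}$. The constant $1$ is a highest-weight vector of weight $\Delta_\alpha$. In $L^2(\mathbb P)$, the adjoint of $L_n^\alpha$ is $L_{-n}^{2Q-\bar\alpha}$.

The vectors $q_{\alpha,\nu}=L^\alpha_{-\nu}1$ are polynomial in $\alpha$. If $\alpha\notin K^-$, those with $|\nu|=N$ form a basis of $\mathcal F_N$.

**(F3) The Liouville descendants** [1, Theorems 1.2 and 4.5]. Let $\Psi_\alpha$ be the primary state and $\mathbf L_n$ the Liouville Virasoro operators. The states $\Psi_{\alpha,\nu}=\mathbf L_{-\nu}\Psi_\alpha$ and $\mathbf L_n\Psi_{\alpha,\nu}$ are defined for all $\alpha\in\mathbb C$. On each strip $|\operatorname{Re}p|<\beta$ they are holomorphic with values in $e^{-\beta\min(c,0)}\mathcal D(\mathcal Q)$.

For $\alpha$ outside a discrete set,
$$
\mathcal V_\alpha:=\operatorname{span}_\nu\Psi_{\alpha,\nu}
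$$
is a highest-weight module generated by $\Psi_\alpha$, with central charge $c_{\rm L}$ and weight $\Delta_\alpha$. Wherever $R(\alpha)$ is finite,
$$
\Psi_{\alpha,\nu}=R(\alpha)\Psi_{2Q-\alpha,\nu},\qquad 
R(\alpha)=-\Big(\pi\mu\frac{\Gamma(\frac{\gamma^2}4)}{\Gamma(1-\frac{\gamma^2}4)}\Big)^{2p/\gamma}\frac{\Gamma(1-\frac{\gamma p}2)\Gamma(1-\frac{2p}\gamma)}{\Gamma(1+\frac{\gamma p}2)\Gamma(1+\frac{2p}\gamma)}.\tag{4}
$$
For $\xi>0$, the function $\Psi_{Q+i\xi}-e^{i\xi c}-R(Q+i\xi)e^{-i\xi c}$ is square integrable on $\{c<0\}$.

**(F4) The limit formula** [7, Proposition 7.2]. For each $\nu$ and all sufficiently negative real $\alpha$, the limit (1) with $\chi=q_{\alpha,\nu}$ exists in $\mathcal H_{\rm loc}$ and equals $\Psi_{\alpha,\nu}$. This formula is also stated in the literature with a cutoff in $c$, equal to $1$ near $-\infty$. Theorem 2 shows that the cutoff makes no difference.

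### The results

By (F2), any $\chi\in\mathcal F_N$ can be written as $\sum_{|\nu|=N}m_\nu(\alpha)q_{\alpha,\nu}$, where the $m_\nu$ are rational functions with poles in $K^-$. By (F3) and (F4), the meromorphic continuation of (1) is
$$
\mathcal P_\alpha\chi=\sum_{|\nu|=N}m_\nu(\alpha)\Psi_{\alpha,\nu}.\tag{5}
$$
This is the *Poisson operator*. Its only possible poles lie in $K^-$.

Write $M(c_{\rm L},\Delta)$ for the Verma module and $V(c_{\rm L},\Delta)$ for its irreducible quotient.

**Theorem 1** (Baverez–Wu).

(a) *For every $\chi\in\mathcal F$, the map $\alpha\mapsto\mathcal P_\alpha\chi$ has no poles in $\mathbb C$.*

(b) *If $\alpha\notin Z$, then $\mathcal V_\alpha\simeq V(c_{\rm L},\Delta_\alpha)$ as a Virasoro module. This includes every $\alpha\in K^-$. If moreover $\alpha\notin K^-\cup K^+$, then $\mathcal V_\alpha\simeq M(c_{\rm L},\Delta_\alpha)$. If $\alpha\in Z$, then $\mathcal V_\alpha=0$.*

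Part (b) covers all three cases of [2, Theorem 1.2], with one small correction. There the vanishing is recorded only on $Z\cap K^+$, but (4) forces it on all of $Z$.

For $\beta\ge0$, define
$$
U_\beta=\Big\{\alpha\in\mathbb C:\ \sqrt{\beta^2+(\operatorname{Im}p)^2}<\operatorname{Re}p<\beta+\tfrac\gamma4\Big\},\qquad U=\bigcup_{\beta\ge0}U_\beta .
$$
Each $U_\beta$ is open and convex, and contains the real interval $\beta<p<\beta+\gamma/4$. Hence $U$ is a connected open set containing $(-\infty,Q)$.

**Theorem 2.** *Let $N\ge0$ and $\chi\in\mathcal F_N$. Put $u_\alpha=e^{-pc}\chi$ and $S_t=e^{t(2\Delta_\alpha+N)}T_t$. For $\beta\ge0$ and $\alpha\in U_\beta$, the limit*
$$
w_\alpha=\lim_{t\to\infty}(S_tu_\alpha-u_\alpha)
$$
*exists in $\mathcal H_\beta$, and $\alpha\mapsto w_\alpha$ is holomorphic from $U_\beta$ to $\mathcal H_\beta$. The limit is unchanged if $S_tu_\alpha$ is replaced by $S_t(\kappa u_\alpha)$, where $\kappa(c)$ is bounded, measurable and equal to $1$ near $-\infty$.*

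The proof of Theorem 2 uses only (F1).

## 3. Decay at fixed spin

We first extend $T_t$ beyond $\mathcal H$. By Jensen's inequality, independence and stationarity, formula (2) gives
$$
\|T_tf\|_\beta^2\le\int_{\mathbb R} e^{2\beta c}\,\mathbb E|f(c+B_t,\varphi^t)|^2\,dc=e^{2\beta^2t}\|f\|_\beta^2 .
$$
So (2) defines the continuous extension of $T_t$ to each $\mathcal H_\beta$, and it defines $T_t$ on sums of these spaces. The semigroup law extends by density. Splitting $u_\alpha$ at $c=0$ shows that it belongs to such a sum.

The rotation by $\vartheta$ acts by $\varphi_n\mapsto e^{in\vartheta}\varphi_n$. Say that $f$ has *spin $N$* if, for every $\vartheta$,
$$
f(c,\varphi(\cdot+\vartheta))=e^{iN\vartheta}f(c,\varphi).
$$
Elements of $\mathcal F_N$ have spin $N$, and multiplication by a function of $c$ preserves spin. Rotations are unitary on $\mathcal H$ and preserve both $\mathcal C$ and the form (3). They therefore commute with $T_t$ on $\mathcal H$, and by density on each $\mathcal H_\beta$. Thus $T_t$ preserves spin.

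**Lemma 3.** *If $f\in\mathcal H_\beta$ has spin $N\ge0$, then*
$$
\|T_tf\|_\beta\le e^{-t\left(N+\frac12(Q^2-\beta^2)\right)}\|f\|_\beta .
$$

*Proof.* The Wick monomials $:\!\prod_n\varphi_n^{k_n}\bar\varphi_n^{\,l_n}\!:$ form an orthogonal basis of $L^2(\mathbb P)$. Such a monomial has spin $\sum n(k_n-l_n)$ and $\mathbf N$-eigenvalue $\sum n(k_n+l_n)$. Hence $\mathbf N\ge N$ on functions of spin $N$.

By (3), we have $\mathcal Q(v,v)\ge\frac{Q^2}2\|v\|^2+\|\mathbf N^{1/2}v\|^2$ on $\mathcal C$. This extends to $\mathcal D(\mathcal Q)$ because $\mathbf N^{1/2}$ is closed. Therefore
$$
\mathcal Q(v,v)\ge\big(\tfrac{Q^2}2+N\big)\|v\|^2\qquad\text{for }v\in\mathcal D(\mathcal Q)\text{ of spin }N.\tag{6}
$$

Let $\psi(c)$ be real, smooth and bounded, with $|\psi'|\le|\beta|$. Multiplication by $e^\psi$ preserves $\mathcal C$ and is bounded for the form norm, so it is bounded on $\mathcal D(\mathcal Q)$. For $u\in\mathcal C$ and $v=e^\psi u$,
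$$
\operatorname{Re}\big(\partial_cu\,\overline{\partial_c(e^{2\psi}u)}\big)=\operatorname{Re}\big((\partial_cv-\psi'v)\overline{(\partial_cv+\psi'v)}\big)=|\partial_cv|^2-|\psi'v|^2 .
$$
The other terms of (3) contain no derivative in $c$. Hence, on $\mathcal C$ and then by continuity on $\mathcal D(\mathcal Q)$,
$$
\operatorname{Re}\mathcal Q(u,e^{2\psi}u)=\mathcal Q(e^\psi u,e^\psi u)-\tfrac12\|\psi'e^\psi u\|^2.\tag{7}
$$

Suppose first that $f$ has bounded support in $c$. For $t>0$, the function $f_t=T_tf$ lies in the domain of $\mathbf H$ and has spin $N$. By (6) and (7),
$$
\frac d{dt}\|e^\psi f_t\|^2=-2\operatorname{Re}\mathcal Q(f_t,e^{2\psi}f_t)\le-(Q^2+2N-\beta^2)\|e^\psi f_t\|^2 .
$$
Integrating gives the claimed bound with the weight $e^\psi$ in place of $e^{\beta c}$. Take $\psi(c)=\beta L\tanh(c/L)$ and let $L\to\infty$, using Fatou's lemma on the left. For general $f$, approximate by $\mathbf 1_{|c|\le n}f$ in $\mathcal H_\beta$. ∎

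## 4. Convergence and absence of poles

*Proof of Theorem 2.* Let $\alpha\in U_\beta$. Put $a=\operatorname{Re}p$ and $\delta=\frac12(\operatorname{Re}(p^2)-\beta^2)$. The definition of $U_\beta$ gives $\delta>0$. Since $2\Delta_\alpha=\frac12(Q^2-p^2)$, Lemma 3 says that
$$
\|S_tf\|_\beta\le e^{-\delta t}\|f\|_\beta\qquad\text{for }f\in\mathcal H_\beta\text{ of spin }N.\tag{8}
$$
The level $N$ has cancelled from the rate.

The function $u_\alpha$ grows too fast at $c=-\infty$ for (8) to apply. We apply it instead to the increments
$$
g_s=S_su_\alpha-u_\alpha,\qquad 0\le s\le1,
$$
which also have spin $N$. Put $Y_s=e^{-pB_s-p^2s/2}\,e^{Ns}\chi(\varphi^s)$. Independence and $\mathbf N\chi=N\chi$ give $\mathbb E_\varphi Y_s=\chi(\varphi)$. By (2),
$$
g_s(c,\varphi)=-e^{-pc}\,\mathbb E_\varphi\big[Y_s\,(1-e^{-\mu e^{\gamma c}I_s})\big].\tag{9}
$$
For $x\ge0$ we have $(1-e^{-x})^4\le\min(1,x)$. The Jensen and Cauchy–Schwarz inequalities therefore give
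$$
\mathbb E|g_s(c,\cdot)|^2\le e^{-2ac}\,\big(\mathbb E|Y_s|^4\big)^{1/2}\min\big(1,\mu e^{\gamma c}\,\mathbb EI_1\big)^{1/2}\le Ce^{-2ac}\min(1,e^{\gamma c/2}).
$$
Since $\beta<a<\beta+\gamma/4$, the right side is integrable against $e^{2\beta c}dc$. Thus $\|g_s\|_\beta$ is bounded, uniformly in $s\in[0,1]$ and locally uniformly in $\alpha\in U_\beta$.

By (9) and the theorems of Fubini and Morera, the pairing of $g_1$ with any bounded function of bounded $c$-support is holomorphic in $\alpha$. Such functions are dense and $\|g_1\|_\beta$ is locally bounded, so $g_1$ is holomorphic with values in $\mathcal H_\beta$.

Write $t=n+s$ with $n$ an integer and $0\le s<1$. The semigroup law gives
$$
S_tu_\alpha-u_\alpha=\sum_{k=0}^{n-1}S_kg_1+S_ng_s .
$$
By (8), this converges in $\mathcal H_\beta$, locally uniformly on $U_\beta$, to
$$
w_\alpha=\sum_{k=0}^\infty S_kg_1 .
$$
Each term is holomorphic, so the sum is too.

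Finally, $(1-\kappa)u_\alpha$ has spin $N$ and lies in $\mathcal H_\beta$, because $\beta<a$. By (8), its image under $S_t$ tends to $0$. ∎

*Proof of Theorem 1(a).* We may assume $\chi\in\mathcal F_N$. The function $u_\alpha+w_\alpha$ is the limit of $S_tu_\alpha$ in $\mathcal H_{\rm loc}$, so it does not depend on $\beta$. It is therefore holomorphic on all of $U$, with values in $\mathcal H_{\rm loc}$. By (F4), it agrees with (5) on a real half-line. The identity theorem gives
$$
\mathcal P_\alpha\chi=u_\alpha+w_\alpha\qquad\text{on }U\setminus K^-.\tag{10}
$$
Since $K^-\subset U$, the negative Laurent coefficients of $\mathcal P_\alpha\chi$ at each point of $K^-$ vanish almost everywhere. They therefore vanish in any weighted space in which the meromorphic continuation is taken, whether that of (F3) or the space $e^{-\beta c}\mathcal D(\mathcal Q)$ of [2]. There are no other possible poles. ∎

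## 5. Irreducibility

Let $\mathsf v$ be the highest-weight vector of $M=M(c_{\rm L},\Delta_\alpha)$. Let $J$ be the maximal proper submodule of $M$. It is graded and has no component of level zero [8, Proposition 3.3]. Define linear maps $\pi^0_\alpha:M\to\mathcal F$ and $\pi_\alpha:M\to\mathcal V_\alpha$ by
$$
\pi_\alpha^0(L_{-\nu}\mathsf v)=q_{\alpha,\nu},\qquad \pi_\alpha(L_{-\nu}\mathsf v)=\Psi_{\alpha,\nu}.
$$
The first is a module map by (F2). The second is a surjective module map for every $\alpha$. Indeed, the identity $\mathbf L_n\Psi_{\alpha,\nu}=\pi_\alpha(L_nL_{-\nu}\mathsf v)$ holds off a discrete set by (F3). Both sides are entire, since the structure constants of $M$ are polynomial in $\Delta_\alpha$.

*Proof of Theorem 1(b).* By (5),
$$
\pi_\alpha=\mathcal P_\alpha\circ\pi^0_\alpha\tag{11}
$$
for $\alpha\notin K^-$. By part (a) and continuity at each level, (11) holds for every $\alpha$.

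Suppose $\alpha\notin K^+$, and let $x\in J$ have level $N$. For $|\nu|=N$, the vector $L_{\nu_1}\cdots L_{\nu_\ell}x$ lies in $J$ and has level zero, so it vanishes. The adjoint relation in (F2) gives
$$
\langle\pi^0_\alpha x,\ q_{2Q-\bar\alpha,\nu}\rangle=\langle\pi_\alpha^0(L_{\nu_1}\cdots L_{\nu_\ell}x),\ 1\rangle=0 .
$$
As $2Q-\bar\alpha\notin K^-$, the vectors $q_{2Q-\bar\alpha,\nu}$ span $\mathcal F_N$. Hence $\pi^0_\alpha(J)=0$, and (11) gives $\pi_\alpha(J)=0$.

If $\alpha\in K^+$, then $R(\alpha)$ is finite and $\pi_\alpha=R(\alpha)\pi_{2Q-\alpha}$ by (4). So $\pi_\alpha(J)=0$ in this case too.

Thus $\mathcal V_\alpha$ is always a quotient of the irreducible module $M/J=V(c_{\rm L},\Delta_\alpha)$. It is isomorphic to that module if $\Psi_\alpha\ne0$, and is zero otherwise. If $\alpha\notin K^-\cup K^+$, then $\pi_\alpha^0$ is injective and kills $J$, so $J=0$. The next lemma completes the proof. ∎

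**Lemma 4.** *$\Psi_\alpha=0$ if and only if $\alpha\in Z$.*

Only steps (i) and (iv) below are needed for real $\alpha$, and in particular for the Kac tables.

*Proof.* (i) Let $\alpha\in U_\beta$. Take $\chi=1$ in (10), which extends to $U$ by continuity. This gives $\Psi_\alpha=e^{-pc}+w_\alpha$ with $w_\alpha\in\mathcal H_\beta$. Since $e^{-pc}\notin\mathcal H_\beta$, we have $\Psi_\alpha\neq0$.

(ii) For the rest of the half-plane $\operatorname{Re}p>0$, consider the holomorphic functions
$$
d_k(\alpha)=\int_{-k-1}^{-k}e^{pc}\,\mathbb E[\Psi_\alpha(c,\cdot)]\,dc-1,\qquad k\ge1.
$$
Apply (F3) with $\beta$ just above $\operatorname{Re}p$, together with Cauchy–Schwarz and a finite covering. For every $\varepsilon>0$, this gives $|d_k|\le Ce^{\varepsilon k}$ on any given compact subset of the half-plane. In the same way, (i) gives $|d_k|\le Ce^{-\eta k}$ near $p=1$, for some $\eta>0$.

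The coordinate $(p-1)/(p+1)$ maps the half-plane to the unit disc and $p=1$ to its centre. At any fixed point, Hadamard's three-circles theorem yields
$$
|d_k|\le Ce^{(-\tau\eta+(1-\tau)\varepsilon)k},
$$
with $\tau\in(0,1]$ independent of $k$ and $\varepsilon$. Taking $\varepsilon$ small shows that $d_k\to0$. If $\Psi_\alpha$ were zero, we would have $d_k(\alpha)=-1$ for all $k$.

(iii) For $\xi>0$, the last assertion of (F3) gives $\Psi_{Q+i\xi}\ne0$, because a nonzero periodic function is not square integrable on a half-line.

(iv) Suppose $\operatorname{Re}\alpha>Q$, or $\alpha=Q-i\xi$ with $\xi>0$. Then $R(\alpha)$ is finite and $\Psi_{2Q-\alpha}\ne0$. By (4), $\Psi_\alpha$ vanishes exactly when $R(\alpha)$ does, which is when $\alpha\in Z\setminus\{Q\}$. Finally, $R(Q)=-1$ forces $\Psi_Q=0$. ∎

**Remark.** The cancellation in (8) occurs because a holomorphic polynomial has spin equal to its level. A Wick monomial containing both $\varphi_n$ and $\bar\varphi_m$ has level strictly greater than the absolute value of its spin, so the cancellation fails. This agrees with [3], where the Poisson operator is shown to have poles on such mixed polynomials.
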